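\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Res}{Res}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{qst}[lma]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{ntt}[lma]{Notation}
\newtheorem{dsc}[lma]{}

\begin{document}

\title{A determinantal formula for the genus 3 AGM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
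Let $C$ be any smooth curve of genus 3 over a field of characteristic not 2, and let $L\subset\jac(C)[2]$ be a Galois stable maximal isotropic subgroup. We write down a ternary quartic over the ground field, as an $8\times8$ determinant. It is zero exactly when $\jac(C)/L$ is geometrically decomposable. In all other cases it defines the canonical image of the curve whose Jacobian is geometrically $\jac(C)/L$. A companion sextic gives the quadratic twist, the branch points in the hyperelliptic case, and the exact action of the isogeny on differentials. The earlier formulas of Lehavi and of Lehavi and Ritzenthaler require a generic plane quartic and a flag in $L$.
\end{abstract}
\maketitle

\section{Introduction}

\begin{dsc}
A step of the arithmetic geometric mean (AGM) replaces an elliptic curve by a 2-isogenous one, and matches their differentials. In genus 2 this is done by Richelot's formula, which applies to every curve and every maximal isotropic kernel. A determinant detects when the quotient splits, and otherwise fixes its twist (see \cite{BM}, \cite{BD}).
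\end{dsc}

\begin{qst}\label{Q}
Is there such a formula in genus 3? It should apply to every curve $C$ and every maximal isotropic $L\subset\jac(C)[2]$, and give the isogenous curve and its differentials over the field of definition of $(C,L)$.
\end{qst}

\begin{dsc}
Donagi and Livn\'e \cite{DL} constructed the isogenous curve for a general curve of genus 3, and showed that there is no analogue in higher genus. Lehavi \cite{Le} gave a symmetric construction which follows the canonical system, and Lehavi and Ritzenthaler \cite{LR} turned it into formulas. These results stop short of Question \ref{Q} in four ways:
\begin{itemize}
\item The curve is a plane quartic, subject to a genericity condition.
\item A full flag in $L$ must be chosen, and $L$ may have no rational flag.
\item The quotient may be a quadratic twist of a Jacobian (Serre's obstruction, see \cite{LRZ}), and this twist is not determined.
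\item Characteristic 3 is excluded.
\end{itemize}
Some kernels on hyperelliptic Jacobians are treated in \cite{DL} and \cite{Sm}, and decomposable quotients in \cite{Ka}. One can also compute isogenies through theta constants, after adjoining a level structure; see \cite{Ro}, and \cite{Mi} for odd degree. Our formula has none of the four restrictions, and uses no theta constants.
\end{dsc}

\begin{ntt}\label{Nmodel}
Let $k$ be a field with $\operatorname{char}k\ne2$, and $k^s\subset\bar k$ its separable and algebraic closures. Let $C/k$ be a smooth curve of genus 3, let $J=\jac(C)$, and let $L\subset J[2](k^s)$ be a Galois stable maximal isotropic subgroup. The quotient $J'=J/L$ is principally polarized, and we have isogenies
\[
 J\xrightarrow{\ \pi\ }J'\xrightarrow{\ \hat\pi\ }J,\qquad \hat\pi\pi=2 .
\]
Isomorphisms and decompositions always respect the polarizations.

For a form $H(x_1,x_2,x_3)$ put
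\[
 \omega_H=\frac{x_1dx_2-x_2dx_1}{\partial H/\partial x_3},\qquad
 \Hess H=\det\Big(\frac{\partial^2H}{\partial x_i\partial x_j}\Big).
\]
A \emph{model} of $C$ consists of equations and a basis of differentials, of one of the types
\[
 F=0,\quad \omega_i=x_i\omega_F;\qquad\qquad Q=0,\ w^2=G,\quad \omega_i=x_i\omega_Q/w .
\]
Here $F,G$ are quartic forms and $Q$ is a quadratic form. We fix a model over $k$ and put $\omega_i'=\hat\pi^*\omega_i$, so that $\pi^*\omega'_i=2\omega_i$. These bases make the $x_i$ coordinates on the tangent spaces of $J$ and $J'$ at the origin.
\end{ntt}

\begin{dsc}\label{Dsummary}
Here is the result for a plane quartic $F=0$. The group $L$ singles out eight even theta characteristics $\theta$. Each gives a symmetric $4\times4$ matrix $M(x)=\sum x_iM_i$ with $\det M=F$. With $A=M(x)^{-1}M_1$ and $B=M(x)^{-1}M_2$, put
\[
 \tau_\theta=\frac{F^2}{x_3^2}\tr(A^2B^2),\qquad
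 \Lambda_\theta=\Pf\begin{pmatrix}0&M_3&-M_2\\-M_3&0&M_1\\M_2&-M_1&0\end{pmatrix}.
\]
Fix one of the eight, $\theta_1$. The differences $q_\theta=\tau_\theta-\tau_{\theta_1}$ are quadratic forms. Consider the determinant, with one row for each $\theta$,
\begin{equation}\label{Emain}
 \Phi=\det\Big(\ 1\ \Big|\ \text{the six coefficients of }q_\theta\ \Big|\ \tfrac43\Lambda_\theta^2F-q_\theta^2\ \Big).
\end{equation}
This quartic is defined over $k$, and exactly one of the following holds:
\begin{itemize}
\item $\Phi=0$, and $J'$ is geometrically decomposable.
\item $\Phi$ is a double conic, and $J'$ is the Jacobian of an explicit double cover of this conic.
\item $\Phi$ defines a smooth curve $C'$, and $J'$ is the twist of $\jac(C')$ by an explicit $\delta\in k^*$. The isogeny pulls $\sqrt\delta\,x_i\omega_\Phi$ back to $2x_i\omega_F$.
\end{itemize}
In characteristic 3 the denominator in \eqref{Emain} cancels: one evaluates the determinant on any lift to characteristic 0 and reduces it (see \ref{Dlift}). Characteristic 2 is not treated.

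The idea is that the eight theta functions pull back to a basis of the second order theta functions of $J'$. The combination which vanishes to order four is the function of Frobenius \cite{Fr}, whose leading term is known to be the equation of the curve (see also \cite{GG}, \cite{CFG}). Algebraic expansions of theta functions go back to Klein \cite{Kl}, and Dubrovin \cite{Du} expressed their logarithmic derivatives by traces. What we add is the resulting formula for the isogeny. Its closed form \eqref{Emain} rests on the identity in Theorem \ref{TSigma}.

Section \ref{Sback} collects the tools. Section \ref{Scon} gives the construction and proves the main result, Theorem \ref{TAGM}. Sections \ref{Squartic} and \ref{Shyp} compute its ingredients for plane quartics and for hyperelliptic curves.
\end{dsc}

\section{Technical background}\label{Sback}

In this section the ground field is algebraically closed. We include proofs because we need exact constants, and positive characteristic.

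\begin{ntt}
Let $X$ be a principally polarized abelian variety of dimension $g\le3$, with a symmetric theta divisor $\Xi$. It is a product of Jacobians of smooth curves \cite{OU}. The bundle $\cO(2\Xi)$ has no base points, does not depend on $\Xi$, and is defined over any field of definition of the polarized variety. Put $\Gamma(X)=H^0(X,2\Xi)$. It has dimension $2^g$, and the ratio of two of its elements is an even function. We expand sections at the origin after dividing them by a section which does not vanish there. Those of order at least 4 form the subspace $\Gamma_{00}(X)$. For a curve, $\Theta\subset\Pic^{g-1}$ is the divisor of effective classes.
\end{ntt}

\begin{lma}\label{Lrank}
Let $V_i$ be the cotangent spaces of the indecomposable factors of $X$. The quadratic terms of the elements of $\Gamma(X)$ vanishing at $0$ form the space $\bigoplus\Sym^2V_i$. So for $g=3$ the 2-jets of $\Gamma(X)$ span a space of dimension $7$, $5$ or $4$, according as $X$ has one, two or three factors. In the first case $\dim\Gamma_{00}(X)=1$.
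\end{lma}
\begin{proof}
By the K\"unneth formula we may assume that $X$ is a Jacobian. The divisor of a general differential $l$ contains an effective $\xi$ of degree $g-1$ with $h^0(\xi)=1$. Then $\Theta$ is smooth at $\xi$, with tangent hyperplane $l=0$. So the section with divisor $(\Theta-\xi)+(\xi-\Theta)$ has leading term $l^2$, up to a scalar. These squares span the quadratic forms.
\end{proof}

\begin{dfn}\label{DPsi}
Let $\varphi$ be an even function of order at least 4 at $0\in X$. Its \emph{quartic} $\Phi$ is its term of degree 4. The function $\frac1{16}[2]^*\varphi-\varphi$ has order at least 6, and its term of degree 6 is the \emph{sextic} $\Psi$ of $\varphi$.

Both are forms on the tangent space, and both commute with specialization. Multiplying $\varphi$ by an even unit $1+\beta+\cdots$, with $\beta$ quadratic, preserves $\Phi$ and adds $3\beta\Phi$ to $\Psi$. In characteristic 0, in the coordinates in which the group law is addition,
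\[
 \varphi=\Phi+\tfrac13\Psi+\cdots .
\]
\end{dfn}

\begin{dsc}
Consider a curve over $\BC$, and write $u=(\omega_1,\dots,\omega_g)$. Let $\vt$ be Riemann's theta function, with divisor $\Theta$, and let $E$ be the prime form. Put $\ell=\log\vt$. We write $\ell''_\xi$ for the bilinear form of second derivatives of $\ell$ at $\xi$, and $\ell_{\xi,n}(x)$ for its $n$th derivative in the direction $x$. A quadratic form $q$ is identified with the symmetric bilinear form such that $q(x,x)=q(x)$.

For $\xi\notin\Theta$ the Szeg\H o kernel
\[
 S(p,p')=\frac{\vt(\xi+p'-p)}{\vt(\xi)E(p,p')}
\]
is a section of $\xi\boxtimes(K_C-\xi)$. Its only pole is along the diagonal, where $S\sim\sqrt{dt\,dt'}/(t'-t)$ in a local coordinate. Fay's identity \cite[Corollary 2.12]{Fa} states that
\begin{equation}\label{EFay}
 -S(p,p')S(p',p)=\cB(p,p')+\ell''_\xi(u(p),u(p')),
\end{equation}
where $\cB$ does not depend on $\xi$. The functions of $x$
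\begin{equation}\label{Epsi}
 \frac{\vt(\xi+x)\vt(\xi-x)}{\vt(\xi)^2}=1+\ell_{\xi,2}+\psi_\xi+\cdots,\qquad
 \psi_\xi=\frac{\ell_{\xi,4}+6\ell_{\xi,2}^2}{12},
\end{equation}
span $\Gamma(\jac C)$. Taking linear combinations of \eqref{EFay}, we see that a section $\rho$ which vanishes at $0$ and has quadratic term $q$ satisfies
\begin{equation}\label{Ediff}
 \rho(p'-p)=E(p,p')^2\,q(u(p),u(p')).
\end{equation}
\end{dsc}

\begin{prp}\label{PFrob}
Let $C$ be a curve of genus 3 with a model as in \ref{Nmodel}. Then $\Gamma_{00}(\jac C)$ has a generator whose quartic and sextic satisfy, for the two types respectively,
\[
\begin{aligned}
 \Phi&=F,&\qquad 72\Psi&\equiv-\Hess F\pmod F;\\
 \Phi&=Q^2,& 4\Psi&\equiv-(\Hess Q)\,QG\pmod{Q^2}.
\end{aligned}
\]
\end{prp}
\begin{proof}
In positive characteristic we lift the model to the Witt vectors. A generator $\varphi$ lifts too, since the 2-jet map is onto by Lemma \ref{Lrank}.

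Let $C$ be a quartic, and let $d(p,p')=p'-p$. By \eqref{Ediff} and specialization, $\varphi$ vanishes on $C-C$ and $d^*(2\Xi)=K_C\boxtimes K_C+2\Delta_C$, where $\Delta_C$ is the diagonal. This class has self-intersection $48=(2\Xi)^3$. Since $d$ is injective and immersive off $\Delta_C$, the divisor of $\varphi$ is exactly $C-C$. The scheme $d^{-1}(0)$ is $\Delta_C$, so $C-C$ has multiplicity $-\Delta_C^2=4$ at the origin \cite[\S4.2--4.3]{Fu}. Thus $\Phi\ne0$. As $\Phi$ vanishes on the tangent directions $u(p)$, we can scale $\varphi$ so that $\Phi=F$.

If $C$ is hyperelliptic, $\Theta-g^1_2$ contains $C-C$, and has a double point at $0$ with tangent cone $Q=0$ (Riemann--Kempf). So $\varphi$ is the square of its equation, and we can take $\Phi=Q^2$.

The congruences specialize, so we prove them over $\BC$. Let $H$ be $F$ or $Q$, let $m=\deg H$, and put $w=1$ if $H=F$. Write $u=x(t)dt$. The definition of a model gives $x\times\dot x=w\nabla H(x)$. An even function $H+H_{m+2}+\cdots$, namely $\varphi$ or its square root, vanishes at the points
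\[
 \int_{t-\varepsilon/2}^{t+\varepsilon/2}u=\varepsilon x+\frac{\varepsilon^3}{24}\ddot x+\cdots .
\]
Hence $24H_{m+2}(x)=-\nabla H\cdot\ddot x=H''(\dot x,\dot x)$. By Euler's identity $H''(x,x)=H''(x,\dot x)=0$ and $H''(x,y)=(m-1)\det(x,\dot x,y)/w$. Computing the Gram determinant of $H''$ on $x,\dot x,y$ we get
\[
 w^2\Hess H=-(m-1)^2H''(\dot x,\dot x)=-24(m-1)^2H_{m+2}(x).
\]
Finally $\Psi=3H_6$ in the first case, and $\Psi=6QH_4$ in the second.
\end{proof}

\begin{ntt}\label{NLax}
We recall the matrices attached to line bundles (cf.\ \cite{Be1}, \cite{Gr}). Let $\BC(C)=\BC(\zeta,\eta)$, where $\zeta$ has degree $d$ and $\eta$ has poles only over $\zeta=\infty$. If $\xi\notin\Theta$ then $\zeta_*\xi\cong\cO(-1)^d$. So if the row $r$ is a basis of $H^0(\xi+\zeta^*\infty)$, then
\[
 \eta\, r=rN(\zeta)
\]
for a polynomial matrix $N$. It is determined by $\xi$ up to conjugation.
\end{ntt}

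\begin{lma}\label{LLax}
\begin{enumerate}
\item There is a column $v$ of sections such that $S(p,p')=r(p)v(p')/(\zeta'-\zeta)$. It satisfies $Nv=\eta v$, and $r(p_i)v(p_j)=\delta_{ij}d\zeta$ on each finite unramified fiber $\{p_i\}$ of $\zeta$.
\item Let $R\in\BC[\zeta^{-1},\eta]$, and let $R_-$ be the polar part of $R(\zeta,N)$ at $\zeta=0$. The flow $\dot N=[R_-,N]$ moves $\xi$ with the constant velocity $\pm\sum_{\zeta(p)=0}\Res_p(Ru)$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) The product $(\zeta'-\zeta)S$ is a holomorphic section of $(\xi+\zeta^*\infty)\boxtimes(K_C-\xi+\zeta^*\infty)$, which defines $v$. Its values on a fiber are $\delta_{ij}d\zeta$. So the $v(p_j)$ are dual to the left eigenvectors $r(p_i)$, and are right eigenvectors.

(2) Put $R_+=R(\zeta,N)-R_-$. Then $[R_-,N]=-[R_+,N]$ is a polynomial of degree less than $\deg N$, so the flow exists for small time $t$. Starting from $r$, solve $\dot r_0=r_0R_+$ over $\zeta\ne\infty$ and $\dot r_1=-r_1R_-$ over $\zeta\neq0$. Both solutions remain left eigenvectors of $N$ with eigenvalue $\eta$, and therefore $r_0=e^{tR}r_1$. They glue to $d$ independent sections of $\xi_t+\zeta^*\infty$, where $\xi_t-\xi$ has transition function $e^{tR}$. So the matrix at time $t$ belongs to $\xi_t$. Serre duality identifies the class of $R$ in $H^1(\cO_C)$ with the stated sum of residues.
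\end{proof}

\section{The construction}\label{Scon}

\begin{ntt}
Let $T$ be the set of theta characteristics $\theta$ of $C$ such that $h^0(\theta+\alpha)$ is even for all $\alpha\in L$. They are defined over $k^s$, and $h^0(\theta)=0$ unless $C$ is hyperelliptic and $\theta=g^1_2$.
\end{ntt}

\begin{lma}\label{Lbasis}
The set $T$ is a coset of $L$, and the Galois group acts on it by even permutations. The divisors $\hat\pi^*(\Theta-\theta)$, $\theta\in T$, are the divisors of a basis $\{\sigma_\theta\}$ of $\Gamma(J')$.
\end{lma}
\begin{proof}
We use the theory of \cite{Mu1}, \cite{Mu2}. The functions $\alpha\mapsto h^0(\theta+\alpha)+h^0(\theta)\bmod2$ are the quadratic forms on $J[2]$ which induce the Weil pairing, and the Arf invariant is the parity of $\theta$. Those which vanish on $L$ form a coset of $L^\perp=L$, and have Arf invariant 0. This coset is $T$. The Galois group acts on it through the affine group of $\mathbb F_2^3$, which is perfect.

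For $\theta\in T$, the symmetric bundle $\hat\pi^*\cO(\Theta-\theta)$ represents twice the polarization of $J'$. It is totally symmetric, because $\hat\pi(J'[2])=L$. Hence it is $\cO(2\Xi)$. We obtain eight non-isomorphic descents of $\cO(2\Xi)$ to $J$. They correspond to eight different lifts of $\ker\hat\pi$ to the theta group, and any two lifts differ by a character. So with respect to one lift, the $\sigma_\theta$ are eigenvectors with distinct characters.
\end{proof}

\begin{dfn}\label{Dcon}
Fix $\theta_1\in T$ with $h^0(\theta_1)=0$. Trivialize the fiber of $\cO(2\Xi)$ at $0$ over $k$. Scale $\sigma_\theta$ so that $\sigma_\theta(0)=1$, or, if $\theta=g^1_2$, so that its leading term is $Q$. Define quadratic forms $q_\theta$ by
\[
 \sigma_\theta/\sigma_{\theta_1}=\sigma_\theta(0)+\tfrac12q_\theta+\cdots .
\]
Order $T$, and let $\cM$ be the $8\times7$ matrix whose rows consist of $\sigma_\theta(0)$ and the coefficients of $q_\theta$. Define its signed minors $c_\theta$ by $\det(\cM\,|\,y)=\sum c_\theta y_\theta$. Then
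\[
 \varphi=8\sum_{\theta\in T}c_\theta\sigma_\theta
\]
lies in $\Gamma_{00}(J')$. From now on $\Phi$ and $\Psi$ are the quartic and the sextic of $\varphi/\sigma_{\theta_1}$.

Changing $\theta_1$ adds multiples of the first column of $\cM$ to the others, and does not change the $c_\theta$. So by Lemma \ref{Lbasis} the Galois group permutes the $c_\theta$ as it permutes the $\sigma_\theta$, and $\varphi$ is defined over $k$. Dividing $\varphi$ instead by a $k$-rational section with value 1 at the origin, we see that $\Phi$ is defined over $k$, and that the class of $\Psi$ modulo $\Phi$ has a representative over $k$.
\end{dfn}

\begin{thm}\label{TAGM}
For every $k$, $C$ and $L$ as in \ref{Nmodel}, exactly one of the following holds.
\begin{enumerate}
\item $\Phi=0$. Then $J'$ is decomposable over $\bar k$, so it is not the Jacobian of a smooth curve. It has two or three factors according as $\cM$ has rank $5$ or $4$.
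\item $\Phi=aQ'^2$, with $a\in k^*$ and $Q'$ a smooth conic over $k$. Take $\Psi$ over $k$. Then
\[
 C':\quad Q'=0,\qquad w^2=\frac{-4}{a\Hess Q'}\cdot\frac{\Psi}{Q'}
\]
is a smooth curve of genus 3, and there is a $k$-isomorphism $j:\jac(C')\to J'$ with $j^*\omega_i'=x_i\omega_{Q'}/w$.
\item The curve $C':\Phi=0$ is smooth. Then there are $\delta\in k^*$ and an isomorphism $j:\jac(C')\to J'$ over $k(\sqrt\delta)$ with
\[
 j^*\omega'_i=\sqrt\delta\,x_i\omega_\Phi ,
\]
and $J'$ is the quadratic twist of $\jac(C')$ by $\delta$. The scalar $\delta$ is determined by
\[
 \Hess\Phi\equiv-72\,\delta\,\Psi\pmod\Phi .
\]
In characteristic 3, one solves this congruence for any lift of the model to the Witt vectors of $\bar k$, and reduces the solution.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{Lbasis}, $\cM$ is the matrix of the 2-jet map of $\Gamma(J')$. If $J'$ is decomposable over $\bar k$, Lemma \ref{Lrank} gives the rank of $\cM$, and all the $c_\theta$ vanish.

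Otherwise $\cM$ has rank 7, and $\varphi$ generates $\Gamma_{00}(J')$. Over $\bar k$ we have $J'=\jac(C'')$ for a smooth curve $C''$. Use the $\omega_i'$ as canonical coordinates. After rescaling the quartic equation, or the coordinate $w$, we get a model of $C''$ whose basis of differentials is exactly $\omega_i'$. We apply Proposition \ref{PFrob} to this model.

If $C''$ is hyperelliptic, then $\Phi=aQ'^2$, and we may take $a$ and $Q'$ over $k$ because $\operatorname{char}k\ne2$. Choose the model in the form $Q'=0$, $w^2=G'$. Then $4\Psi\equiv-a(\Hess Q')Q'G'$ modulo $Q'^2$, so this model is the curve in (2). If $C''$ is a quartic $F'=0$, then $\Phi=aF'$ with $a\in\bar k^*$. Therefore
\[
 \omega_i'=a\,x_i\omega_\Phi,\qquad 72\Psi\equiv-a\Hess F'=-a^{-2}\Hess\Phi\pmod\Phi,
\]
and we put $\delta=a^2$. In both cases we have found $j$ over $\bar k$.

Like every homomorphism between abelian varieties over $k$, the map $j$ is defined over $k^s$. For $\gamma$ in the Galois group, $j^{-1}\circ{}^\gamma j$ acts on differentials by a scalar: by $1$ in case (2), and by $\gamma(a)/a$ in case (3). By Torelli's theorem it comes, up to sign, from an automorphism of $C'$. This automorphism is trivial on the canonical image, so $j^{-1}\circ{}^\gamma j=\pm1$. In case (2) it follows that ${}^\gamma j=j$. In case (3) it follows that $\gamma(a)=\pm a$ and ${}^\gamma j=(\gamma(a)/a)j$. Hence $\delta\in k^*$, and $J'$ is the stated twist.

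If $\operatorname{char}k\ne2,3$, a smooth quartic has finitely many flexes. So $\Phi$ does not divide $\Hess\Phi$, and the congruence determines $\delta$. In characteristic 3, lift the model to $W=W(\bar k)$. The group $L$ and the data of \ref{Dcon} lift with it. Since $\Sym^2H^0(K_{C''})\to H^0(2K_{C''})$ is bijective, every deformation of the polarized Jacobian comes from a deformation of $C''$ \cite{OS}. So the lift of $J'$ is the Jacobian of a smooth quartic over $W$. The relation $\Phi=aF'$ then holds over $W$, and the solution $a^2$ of the lifted congruence reduces to $\delta$.
\end{proof}

The same data give the factors in case (1). By Lemma \ref{Lrank}, their cotangent spaces $V_i$ can be read off from $\cM$: the union of the $V_i$ consists of the linear forms $l$ such that $(0,l^2)$ lies in the row space. The connection with involutions is due to Katsura \cite{Ka}.

\begin{prp}\label{Psplit}
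Assume that $k=\bar k$ and $\Phi=0$, and let $X$ be an indecomposable factor of $J'$.
\begin{enumerate}
\item If $\dim X=1$, the linear map which is $1$ on its cotangent space and $-1$ on the other $V_i$ comes from an involution $\iota$ of $C$. The map $\hat\pi$ takes $X$ isomorphically onto $\jac(C/\iota)\subset J$.
\item If $\dim X=2$, choose the coordinates so that its cotangent space is $\langle x_1,x_2\rangle$. Let $\rho_{ij}\in\Gamma(J')$ have leading term $x_ix_j$, for $i,j\le2$. The restriction of $\rho_{12}^2-\rho_{11}\rho_{22}$ to $X$ begins with a sextic $h(x_1,x_2)$, and $X$ is the Jacobian of $w^2=4h(1,t)$, with $(\omega'_1,\omega_2')=(1,t)\,dt/w$.
\end{enumerate}
\end{prp}
\begin{proof}
(1) The corresponding involution $\iota$ of $J'$ is trivial on $J'[2]$, so it descends to $J$. By Torelli's theorem $\iota$ or $-\iota$ comes from $C$. If $-\iota$ does, then $C$ is a double cover of a curve of genus 2, hence hyperelliptic, and $\iota$ comes from $C$ as well. The image of $X$ is $\jac(C/\iota)$, on which $\Theta$ has degree 2. Since $\hat\pi^*\Theta$ has degree 2 on $X$, the map has degree 1.

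(2) Write $X$ as the Jacobian of $w^2=f(t)$, with the given differentials. The claim concerns only $\Gamma(X)$, so by lifting this curve we may work over $\BC$. The function in question is even, and its quartic term is zero. Its value at $p'-p$ therefore begins with $(t'-t)^6h(1,t)/w^6$. By \eqref{Ediff} the same value is
\[
 \tfrac14E^4\big(\omega'_1(p)\omega'_2(p')-\omega'_2(p)\omega'_1(p')\big)^2=\frac{(t'-t)^6}{4w^4}+\cdots .
\]
Hence $f=4h(1,t)$.
\end{proof}

\begin{dsc}\label{Dseries}
It remains to compute the expansions of the $\sigma_\theta$. Let $k=\BC$. The theta function with characteristic $\vt[\theta](x)$ is even, and differs from $\vt(\theta+x)$ by the exponential of an affine function. Let $s_\theta$ be the multiple of $e^{-\ell_{\theta_1,2}(x)/2}\vt[\theta](x)$ with leading term $1$, or $Q$ if $\theta=g^1_2$. Then
\begin{equation}\label{Eratio}
 \sigma_\theta/\sigma_{\theta_1}=s_\theta/s_{\theta_1},\qquad 8\sum c_\theta s_\theta=\Phi+\tfrac13\Psi+\cdots .
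\end{equation}
Indeed the two ratios have the same leading term, and their squares are functions on $J'$ with the same divisor. The second equality follows since $s_{\theta_1}-1$ has order at least 4. For $\theta\ne g^1_2$ we get
\[
 q_\theta=\ell_{\theta,2}-\ell_{\theta_1,2},\qquad
 s_\theta=\exp\Big(\frac{q_\theta}2+\frac{\ell_{\theta,4}}{4!}+\frac{\ell_{\theta,6}}{6!}+\cdots\Big).
\]
If $g^1_2\notin T$, then $\sum c_\theta=0$ and $\sum c_\theta q_\theta=0$, so $\sum c_\theta\ell_{\theta,2}^2=\sum c_\theta q_\theta^2$. With $\psi$ as in \eqref{Epsi}, this gives
\begin{align}
 \Phi&=\sum c_\theta\big(\tfrac13\ell_{\theta,4}+q_\theta^2\big)=\sum c_\theta\big(4\psi_\theta-q_\theta^2\big),\label{EPhi}\\
 \Psi&=\sum c_\theta\big(\tfrac1{30}\ell_{\theta,6}+\tfrac12q_\theta\ell_{\theta,4}+\tfrac12q_\theta^3\big).\label{EPsi}
\end{align}

Let $\cH$ be the 8-dimensional space of functions of $\xi\in\Pic^2(C)$ with at most a double pole along $\Theta$. Let $U\subset\cH$ be spanned by 1 and the entries of $\ell''_\xi$. It is a hyperplane, since $\vt^2\ell''=-(d\vt)^2$ on $\Theta$ and the Gauss map is dominant. For fixed $x$ we have $\psi_\xi(x)\in\cH$, by \eqref{Epsi}. If $g^1_2\notin T$, the functional $f\mapsto\sum c_\theta f(\theta)$ vanishes on $U$. So in \eqref{EPhi} we need $\psi$ only modulo $U$.
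\end{dsc}

\begin{dsc}\label{Dlift}
The next two sections express the series $s_\theta$ algebraically. By the Lefschetz principle, \eqref{Eratio} holds with these series over every field of characteristic 0.

In positive characteristic, lift the model to $W(\bar k)$. The group $L$, the set $T$, the sections $\sigma_\theta$ and the matrices used below lift with it. By their definitions, $q_\theta$, $c_\theta$, $\Phi$ and $\Psi$ are integral, and reduce to those of $(C,L)$. So each formula for them can be evaluated on any lift and then reduced. When its denominators are units it holds in $\bar k$ as it stands. For plane quartics a lift is never needed for $q_\theta$; it is needed for $\Phi$ only in characteristic 3, and for $\Psi$ only in characteristics 3 and 5.

For Proposition \ref{Psplit}(2), take an equation of $C$ in which $\iota$ changes the sign of one variable, and lift it with this symmetry. Then $(1+\iota)/2$ splits the lift of $J'$ too.
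\end{dsc}

\section{Analysis of $\sigma_\theta$ for plane quartics}\label{Squartic}

\begin{ntt}
Let $C$ be the quartic $F=0$ over $\BC$. For each $\xi\notin\Theta$ there is an exact sequence on $\BP^2$
\[
 0\to\cO(-1)^4\xrightarrow{\ M\ }\cO^4\xrightarrow{\ r\ }\xi+K_C\to0,\qquad M(x)=\sum x_iM_i,\quad\det M=F .
\]
The matrix $M$ is unique up to multiplication on both sides by constant matrices, and can be taken symmetric if $\xi$ is a theta characteristic \cite[\S3--4]{Be2}. Its columns are the linear relations among the sections $r$. Put
\[
 A=M(x)^{-1}M_1,\quad B=M(x)^{-1}M_2,\quad
 \Sigma_\xi=\det\begin{pmatrix}0&M_3&-M_2\\-M_3&0&M_1\\M_2&-M_1&0\end{pmatrix}.
\]
This is Strassen's invariant. For symmetric $M$ it is the square of Toeplitz's invariant $\Lambda$ of \ref{Dsummary} (see \cite{Ot}). Let $D$ be the derivation on words in $A,B$ with $DA=[A^2,B]$ and $DB=0$, and put
\[
 \tau_{\xi,n}(x)=(F/x_3)^n\,\tr D^{n-2}(A^2B^2).
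\]
Neither $\Sigma_\xi$ nor $\tau_{\xi,n}$ depends on the choice of $M$.
\end{ntt}

\begin{dsc}\label{Dnormal}
Let $F(x)\ne0$, and let $Y$ be an invertible matrix with third column $x$. Consider the model $\tilde F=(F\circ Y)/F(x)$, with the matrix $\tilde M=(M\circ Y)M(x)^{-1}$. Since $\omega_{F\circ Y}=\omega_F/\det Y$, the tangent vector $x$ of $J$ has the new coordinates $(F(x)/\det Y)e_3$. The block matrix in $\Sigma$ is the matrix of a cross product, so it transforms by $\det Y$ times a congruence by $Y^{-1}$. Hence
\[
 (\det Y)^4F(x)^{-3}\,\Sigma=\tilde\Sigma=\det[\tilde M_1,\tilde M_2],
\]
where the last equality is a Schur complement, using $\tilde M_3=1$. For $Y=(e_1,e_2,x)$ we have $\det Y=x_3$, and the pair $\tilde M_1,\tilde M_2$ is conjugate to $A,B$.

It is therefore enough to prove the two theorems below in \emph{normal position}: $x=e_3$, $M=x_1A+x_2B+x_3$, and the line $x_2=0$ is transversal to $C$. Write the points of $C$ as $(1,\zeta,-\eta)$. Then \ref{NLax} applies with $N=A+\zeta B$, and
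\[
 u=(-1,-\zeta,\eta)\,\frac{d\zeta}{\partial_\eta\det(\eta-N)} .
\]
Let $p_1,\dots,p_4$ be the points over $\zeta=0$, where we trivialize $K_C$ by $d\zeta$. Put $a_i=\eta(p_i)$, $a_{ij}=a_i-a_j$ and $n_i=\prod_{j\ne i}a_{ij}^{-1}$. Then $u_i:=u(p_i)=n_i(-1,0,a_i)$, and Lagrange interpolation gives
\begin{equation}\label{Emom}
 \sum u_i=\sum a_iu_i=0,\qquad\sum a_i^2u_i=e_3 .
\end{equation}
Lemma \ref{LLax}(1) gives $r(p)Bv(p')=(\eta'-\eta)S(p,p')$. So, writing $S_{ij}=S(p_i,p_j)$, in the basis $v(p_i)$ we have
\begin{equation}\label{EAB}
 A=\operatorname{diag}(a_i),\qquad B_{ii}=\frac{d\eta}{d\zeta}(p_i),\qquad B_{ij}=-a_{ij}S_{ij}\quad(i\ne j).
\end{equation}
\end{dsc}

\begin{thm}\label{Ttrace}
We have $q_\theta=\tau_{\theta,2}-\tau_{\theta_1,2}$, and $\ell_{\theta,n}=\tau_{\theta,n}$ for even $n\ge4$.
\end{thm}
\begin{proof}
Work in normal position. By \eqref{EAB} and \eqref{EFay}, up to terms which do not depend on $\xi$,
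\[
 \tr(A^2B^2)=\sum_{i,j}a_i^2B_{ij}B_{ji}=\sum_{i,j}a_i^2(a_i-a_j)^2\,\ell_\xi''(u_i,u_j).
\]
By \eqref{Emom} the last sum is $\ell''_\xi(e_3,e_3)$, which proves the first claim. Apply Lemma \ref{LLax}(2) to $R=\eta^2/\zeta$. The flow is $\dot A=[A^2,B]$, $\dot B=0$, and its velocity is $\pm\sum a_i^2u_i=\pm e_3$. Differentiating $n-2$ times gives the second claim.
\end{proof}

\begin{thm}\label{TSigma}
The function $\Sigma_\xi$ lies in $\cH$, and $3\psi_\xi(x)-F(x)\Sigma_\xi\in U$ for every $x$. Consequently
\[
 \Phi=\sum_{\theta\in T}c_\theta\big(\tfrac43\Lambda_\theta^2F-q_\theta^2\big),
\]
which is the determinant \eqref{Emain}.
\end{thm}
\begin{proof}
Work in normal position. We compare the poles of the two functions at $\xi_0=p_1+p_2$. The tangent plane of $\Theta$ at $\xi_0$ is spanned by $u_1,u_2$, so there $d\vt=\kappa\,dx_2$ with $\kappa\ne0$. Put $\mu=a_1a_2+a_3a_4$.

\emph{Step 1: the pole of $\psi$.} Differentiating $\vt(p+p')=0$ twice gives, at $\xi_0$,
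\[
 \vt''(u_1,u_2)=0,\qquad\vt''(u_i,u_i)=\kappa n_i\quad(i=1,2).
\]
Let $P_{12}(a)=(a-a_1)(a-a_2)$ and $P_{34}(a)=(a-a_3)(a-a_4)$. Then
\[
 \vt''\big((-1,0,a),(-1,0,a')\big)=\kappa\,\frac{P_{12}(a)P_{34}(a')-P_{12}(a')P_{34}(a)}{a-a'},
\]
because both sides are affine in each of $a,a'$, and they agree for $a,a'\in\{a_1,a_2\}$. The coefficient of $aa'$ is $\vt''(e_3,e_3)=\kappa(a_1+a_2-a_3-a_4)$. We also get
\begin{equation}\label{Ecross}
 \vt''(u_i,u_j)=\frac{\kappa}{a_{ij}P_{34}'(a_i)P_{12}'(a_j)}\qquad(i=3,4;\ j=1,2).
\end{equation}
Since $\vt$ and $d\vt(e_3)$ vanish at $\xi_0$, formula \eqref{Epsi} gives
\begin{equation}\label{Epole1}
 \kappa^{-2}(\vt^2\psi(e_3))(\xi_0)=\tfrac14(a_1+a_2-a_3-a_4)^2
 =\mu+\tfrac14\Big(\sum a_i\Big)^2-\sum_{i<j}a_ia_j .
\end{equation}

\emph{Step 2: the pole of $\Sigma$.} By \eqref{EAB}, $\Sigma=\det[A,B]$ is the determinant of the matrix with zero diagonal and entries $a_{ij}^2S_{ij}$. Let $\xi$ tend to $\xi_0$ along an arc transversal to $\Theta$. Then $\vt(\xi)S$ tends to a nonzero holomorphic section of $\xi_0\boxtimes(K_C-\xi_0)$. This section is a product $b(p)b'(p')$, where $b$ has divisor $p_1+p_2$ and $b'$ has divisor $p_3+p_4$. So $S_{ij}$ has a simple pole for $i=3,4$ and $j=1,2$, and all the other entries have finite limits.

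For the rest of this step let $i=3,4$ and $j=1,2$. Multiply \eqref{EFay} by $\vt$, and note that $d\vt(u_i)$ and $d\vt(u_j)$ are $O(\vt)$ on the arc. We get
\[
 \vt S_{ij}\to b(p_i)b'(p_j),\qquad S_{ji}\to-\frac{\vt''(u_i,u_j)}{b(p_i)b'(p_j)} .
\]
Multiply the last two rows of the matrix by $\vt$. In the limit its lower right block is zero, so the determinant is the product of those of the two off-diagonal blocks. The factors $b,b'$ cancel, and by \eqref{Ecross}
\[
 \vt^2\Sigma\to\det(a_{ij}^2)\det\big(a_{ij}^2\vt''(u_i,u_j)\big)
 =\kappa^2\,\frac{\det(a_{ij}^2)\det(a_{ij})}{a_{12}^2a_{34}^2}.
\]
Here $\det(a_{ij})=a_{31}a_{42}-a_{32}a_{41}=a_{12}a_{34}$, and therefore
\begin{equation}\label{Epole2}
 \kappa^{-2}\vt^2\Sigma\to a_{31}a_{42}+a_{32}a_{41}=3\mu-\sum_{m<n}a_ma_n .
\end{equation}
A general point of $\Theta$ is of the form $\xi_0$ for some normal position, and a change of position multiplies $\Sigma$ by a constant. So $\Sigma$ has at most a double pole along $\Theta$, that is, $\Sigma\in\cH$.

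\emph{Step 3: comparison.} For $f\in\cH$, let $\lambda(f)$ be the value of $\vt^2f/(\partial\vt/\partial x_2)^2$ at $p_1+p_2$, minus its value at $p_1+p_3$. The tangent plane of $\Theta$ is $x_2=0$ at both points, so $\lambda$ vanishes on $U$. By \eqref{Epole1} and \eqref{Epole2},
\[
 \lambda(\psi(e_3))=a_{14}a_{23}\ne0,\qquad\lambda(\Sigma)=3a_{14}a_{23}.
\]
Thus $\ker\lambda=U$, and $3\psi(e_3)-\Sigma\in U$. By \ref{Dnormal} this proves the claim for general $x$, and hence for all $x$. The formula for $\Phi$ follows from \eqref{EPhi}.
\end{proof}

\section{Analysis of $\sigma_\theta$ for hyperelliptic curves}\label{Shyp}

\begin{ntt}
Let $C$ be hyperelliptic over $\BC$. After a linear change of the coordinates $x_i$, it is the curve $w^2=f(t)$ with $\deg f=8$, and
\[
 u=\nu(t)\,dt/w,\qquad\nu(t)=(1,t,t^2).
\]
The form $Q$ is proportional to $x_1x_3-x_2^2$. Apply \ref{NLax} with $(\zeta,\eta)=(t,w)$. It attaches to $\xi\notin\Theta$ a traceless $2\times2$ matrix $N_\xi(t)$ with $N_\xi^2=f$. An even theta characteristic $\theta\ne g^1_2$ corresponds to a factorization $f=f_1f_2$ into quartics, and the basis $(\sqrt{f_2},\sqrt{f_1})$ gives
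\[
 N_\theta=\begin{pmatrix}0&f_1\\f_2&0\end{pmatrix}.
\]
Put $q_\xi=\ell''_\xi-\ell''_{\theta_1}$. Let $D_x$ be the derivation of the coefficients of $N=N_\xi$ given by
\[
 D_xN=\tfrac12\big[\big((x_1t^{-1}+x_2t^{-2}+x_3t^{-3})N\big)_-\,,\,N\big].
\]
For a quadratic form $q$, let $\Delta(q)$ be the second elementary symmetric function of the eigenvalues of $q$ with respect to $Q$. A function of the type $\Delta(q_\xi)$ appears in Baker's differential equations \cite{Ba}.
\end{ntt}

\begin{prp}\label{Phyp}
We have
\[
 q_\xi(\nu(t),\nu(t'))=\frac{\tr N_\xi(t)N_\xi(t')-\tr N_{\theta_1}(t)N_{\theta_1}(t')}{4(t-t')^2},
\]
and $\ell_{\xi,n}(x)=D_x^{n-2}q_\xi(x)$ for even $n\ge4$, where $N_{\theta_1}$ is held constant.
\end{prp}
\begin{proof}
By Lemma \ref{LLax}(1), $v(p)r(p)/dt$ is the spectral projector $\frac12(1+N/w)$. Hence
\[
 -S(p,p')S(p',p)=\frac{2ww'+\tr N(t)N(t')}{4(t-t')^2}\,\frac{dt\,dt'}{ww'},
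\]
and the first claim follows from \eqref{EFay}. By Lemma \ref{LLax}(2) the flow $D_x$ has velocity $\pm x$, which gives the second.
\end{proof}

\begin{thm}\label{Thyp}
\begin{enumerate}
\item If $g^1_2\notin T$, then
\[
 \Phi=-\sum_{\theta\in T}c_\theta\big(q_\theta^2+\Delta(q_\theta)Q^2\big).
\]
\item If $\theta_0=g^1_2\in T$, then $s_{\theta_0}$ is the constant multiple of
\[
 s_{\theta_1}\sqrt{\Delta\big((\log s_{\theta_1})''\big)}
\]
whose leading term is $Q$. So $\Phi$ and $\Psi$ are given by \eqref{Eratio} and Proposition \ref{Phyp}.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that $\Delta(\ell'')\in\cH$. Take norms and traces with respect to $Q$. Since $\ell''=\vt''/\vt-(d\vt)^2/\vt^2$,
\[
 \Delta(\ell'')=\frac{\Delta(\vt'')}{\vt^2}-\frac{|d\vt|^2\,\tr(\vt''|_{\ker d\vt})}{\vt^3}.
\]
At a general point $p+p'$ of $\Theta$, the plane $\ker d\vt$ has the basis $u(p),u(p')$, whose vectors are isotropic for $Q$. So the trace is a multiple of $\vt''(u(p),u(p'))$, which is zero. Hence $\Delta(\ell'')\in\cH$. Moreover $\Delta(q_\xi)\equiv\Delta(\ell''_\xi)$ modulo $U$.

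Scale $\vt$ so that its leading term at the point $g^1_2$ is $Q$, and for $f\in\cH$ let $\lambda(f)$ be the value of $\vt^2f$ at this point. Then $\lambda$ vanishes on $U$, and $\lambda(\psi(x))=Q(x)^2$ by \eqref{Epsi}. The eigenvalues of $(\log Q)''$ are $2/Q$, $2/Q$ and $-2/Q$, so $\lambda(\Delta(\ell''))=-4$. Thus $\Delta(q_\xi)\notin U$, and
\[
 4\psi_\xi(x)+\Delta(q_\xi)Q(x)^2\in U .
\]
With \eqref{EPhi} this proves (1).

For (2), the form $q_{\theta_1+x}=(\log s_{\theta_1})''(x)$ is even in $x$ and vanishes at $x=0$. So $\Delta(q_{\theta_1+x})$ is a nonzero function on $J$ which has at most a double pole along $\Theta-\theta_1$, and order at least 4 at the origin. The same is true of $(s_{\theta_0}/s_{\theta_1})^2$. By Lemma \ref{Lrank} the two functions are proportional.
\end{proof}

\begin{dsc}
As an illustration take $w^2=t^8+14t^4+1$. Its branch points are the vertices of a cube; let $L$ be generated by the four antipodal pairs. The set $T$ consists of the partition into two tetrahedra, which we take as $\theta_1$, the three partitions into opposite faces, and four others. In coordinates along the axes of the cube, with $Q=y_1^2+y_2^2+y_3^2$, Proposition \ref{Phyp} gives, up to a common factor,
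\[
 q_\theta=0,\qquad q_\theta=4y_i^2-2Q,\qquad q_\theta=2Q-(y_1\pm y_2\pm y_3)^2 .
\]
On the three kinds the $c_\theta$ are proportional to $-10,2,1$, and $\Delta$ takes the values $0,-4,0$. By Theorems \ref{Thyp} and \ref{TAGM} the isogenous curve is
\[
 y_1^4+y_2^4+y_3^4=10\,(y_1^2y_2^2+y_1^2y_3^2+y_2^2y_3^2).
\]
\end{dsc}

\end{document}
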